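\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hmargin=1.08in,vmargin=1.00in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{numericallemma}[theorem]{Numerical Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of the polygonal Steklov inequality]{A short proof of the
  polygonal Steklov inequality at fixed area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
  We give a short proof that, for $N\ge5$, the regular $N$-gon is the only maximizer
  of $\sqrt{|P|}\,\sigma_1(P)$ among simple polygons $P$ with at most $N$ sides.
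  Here $\sigma_1$ is the first positive Steklov eigenvalue.
  The theorem was proved by Luo and Xie, and it also follows from the polygonal
  Weinstock inequality of Cheng and Zhang.
  The present proof uses one trial function for all $N$, does not distinguish convex
  from nonconvex polygons, and needs no computer.
\end{abstract}
\maketitle

\section{Introduction}
A simple polygon $P\subset\mathbb C$ is the bounded open set enclosed by a closed
polygonal line without self-intersections.
Write $|P|$ for its area and $L(P)$ for its perimeter.
The Steklov problem
\[
  \Delta u=0\quad\hbox{in }P,\qquad \partial_\nu u=\sigma u\quad\hbox{on }\partial P
\]
has eigenvalues $0=\sigma_0(P)<\sigma_1(P)\le\cdots$, and
\begin{equation}
  \label{ray}
  \sigma_1(P)=\min\left\{\int_P|\nabla u|^2\,dA:\ u\in H^1(P),\
    \int_{\partial P}u\,ds=0,\ \int_{\partial P}|u|^2\,ds=1\right\}.
\end{equation}
Functions are complex valued throughout.
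The product $\sqrt{|P|}\,\sigma_1(P)$ is invariant under similarities.
The question whether a regular $N$-gon $R_N$ maximizes it is due to Oudet
\cite[Problem~4.6]{AIM}.
We give a new proof of the following answer \cite[Theorem~1.1]{LX}.

\begin{theorem}
  \label{main}
  If $N\ge5$ and $P$ is a simple polygon with at most $N$ sides, then
  \[
    \sqrt{|P|}\,\sigma_1(P)\le\sqrt{|R_N|}\,\sigma_1(R_N),
  \]
  with equality exactly when $P$ is a regular $N$-gon.
\end{theorem}

The comparisons with the disk, $L(P)\sigma_1(P)\le2\pi$ and
$\sqrt{|P|}\,\sigma_1(P)\le\sqrt\pi$, go back to Weinstock \cite{W} and Brock
\cite{Brock}.
Both authors used the coordinates as trial functions.
Cheng, Gui, Hu, Li and Yao \cite{CGHLY} wrote the problem on $R_N$ as a Fourier matrix
problem, found the rotation class of the first eigenfunctions, and obtained
\[
  L(R_N)\sigma_1(R_N)=2\pi\big(1-2\zeta(3)N^{-3}+O(N^{-4})\big).
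\]

We know of two earlier proofs of Theorem~\ref{main}.
Luo and Xie \cite{LX} reduce to a convex polygon, cut it into triangles at the boundary
centroid, and transplant the first eigenfunctions of $R_N$ triangle by triangle.
This leads to an inequality involving four moments of these eigenfunctions.
They verify it by interval arithmetic for each $5\le N\le314$, and by a separate
estimate for larger $N$.
Cheng and Zhang \cite[Theorem~1.1]{CZ} prove the stronger inequality
\begin{equation}
  \label{perimeter}
  L(P)\sigma_1(P)\le L(R_N)\sigma_1(R_N)\qquad(N\ge3)
\end{equation}
without a computer.
They use different methods for polygons with no reflex vertex, with one, and with at
least two, and the first two cases split again according to the number of convex
vertices.
Theorem~\ref{main} follows from \eqref{perimeter} and the classical isoperimetric
inequality for simple polygons with at most $N$ sides (see, for example, \cite{IN}),
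\begin{equation}
  \label{iso}
  L(P)^2\ge4N\tan(\pi/N)\,|P| .
\end{equation}
The proof below uses \eqref{iso}, the Schwarz--Christoffel formula for $R_N$ and the
min--max principle.
It uses no result of \cite{CGHLY,CZ,LX}, and it does not give \eqref{perimeter}.

\medskip
\noindent\textit{Main ideas of the proof.}
Fix $N\ge5$ and put
\[
  \theta=\frac\pi N,\qquad \omega=e^{2i\theta},\qquad t=\tan\theta,\qquad
  p=t^2<0.53,\qquad d_N=\frac{p(1+p)}{3N}.
\]
Let $R$ be the regular $N$-gon with sides $\{\omega^j(1+is):|s|\le t\}$, and let
$\sigma=\sigma_1(R)$.
Then $|R|=Nt$ and $L(R)=2Nt$.
Define the Hermitian forms
\[
  E_P(u,v)=\frac1{2Nt}\int_P\nabla u\cdot\nabla\bar v\,dA,\qquad
  M_P(u,v)=\frac1{2Nt}\int_{\partial P}u\bar v\,ds,\qquad
  Q_P=\sigma^{-1}E_P-M_P .
\]
We write $E_P(u)$ for $E_P(u,u)$, and so on, and omit the subscript when $P=R$.
The coordinate function $z$ has $E(z)=1$ and $M(z)=1+p/3$, so \eqref{ray} gives
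\begin{equation}
  \label{delta}
  \delta:=Q(z)=\sigma^{-1}-1-p/3\ge0 .
\end{equation}
For a polygon with $|P|=|R|$ define $\eps$ by
\begin{equation}
  \label{eps}
  M_P(z)=1+p/3+\eps d_N,\qquad\hbox{so that}\qquad Q_P(z)=\delta-\eps d_N .
\end{equation}

Section~\ref{sec:regular} shows that $\delta<d_N$.
Hence a centered polygon with $|P|=|R|$ and $\sigma_1(P)\ge\sigma$ has $\eps<1$.
In Section~\ref{sec:reduction} one inequality, valid for every triangle, shows that
such a polygon is the image of $R$ under a piecewise linear map $T$ whose distortion is
controlled by $\eps$.
Write a first eigenfunction of $R$ as $z+\psi$, where $\psi$ has mean zero on each
side.
The trial function is
\[
  W=z+(1-\eps)\,\psi\circ T^{-1}.
\]
The factor $1-\eps$ offsets the large energy of $\psi\circ T^{-1}$ on thin triangles.
Section~\ref{sec:main} concludes that
\[
  0\le Q_P(W)\le-\eps(d_N-\delta),
\]
so $\eps=0$ and $P$ is regular.

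Several ingredients are borrowed.
Transplantation by linear and by quasiconformal maps appears in \cite{LS} and
\cite{GLS}.
The Fourier model in Section~\ref{sec:regular} is that of \cite{CGHLY}, and its
treatment by Schur's test follows \cite{LX}.
The triangles at the boundary centroid, their parameters $x,y$, and the cancellation of
area and angle terms on summation are also taken from \cite{LX}.
Both \cite{LX} and \cite{CZ} restrict competitors by their boundary moment of inertia
and compare the eigenfunction with $z$.
What is different here is the damping factor, the inequality \eqref{triangle} with its
use for nonconvex polygons, and the fact that $T$ acts on the argument of $\psi$ but
not on its values.
Because of these changes no moment of the eigenfunction has to be computed.

\section{The first eigenfunction of the regular polygon}
\label{sec:regular}

The first lemma contains all that we need to know about $R$.
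It rests on a weighted estimate on the circle.

\begin{lemma}[The corrector]
  \label{corrector}
  One has $\delta<d_N$.
  There is $\psi\in H^1(R)$ with $\psi(\omega z)=\omega\psi(z)$ and
  $\psi(\bar z)=\overline{\psi(z)}$ such that
  \begin{equation}
    \label{psi}
    \begin{gathered}
      \int_{-t}^t\psi(1+is)\,ds=0,\qquad
      \frac1{2t}\int_{-t}^t s\,\psi(1+is)\,ds=i\delta,\\
      Q(\psi)=\delta,\qquad \sigma^{-1}E(\psi)\le\frac{15}8\,\delta .
    \end{gathered}
  \end{equation}
\end{lemma}

\begin{lemma}
  \label{weight}
  Let $w(\varphi)$ be the multiple of $|\sin(\varphi/2)|^{-2/N}$ with mean one, and
  put
  \begin{equation}
    \label{constants}
    \kappa=\frac{N}{(N-1)(N-2)},\qquad
    \beta=\frac1{(N-1)^2}\left(\frac{2N}{N^2-1}+\frac{N+1}{(2N-1)(N-2)}\right).
  \end{equation}
  Let $V$ be continuous and $2\pi$-periodic, with Fourier coefficients $v_j$, and
  suppose that $Y=\sum_{j\ne0}|1+Nj|\,|v_j|^2$ is finite.
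  Then
  \begin{equation}
    \label{weighted}
    \frac1{2\pi}\int_0^{2\pi}|V|^2w\,d\varphi
    \le|v_0|^2+2|v_0|\sqrt{\beta Y}+\kappa Y .
  \end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{weight}]
  Let $\rho_j=\rho_{-j}$ be the Fourier coefficients of $w$, so $\rho_0=1$.
  Integrating the derivative of $\sin^{1-2/N}(\varphi/2)\cos((j+\frac12)\varphi)$ over
  $(0,2\pi)$ gives $(Nj+N-1)\rho_{j+1}=(Nj+1)\rho_j$.
  Hence $\rho_j$ is positive and decreasing for $j\ge0$, $\rho_1=1/(N-1)$, and
  \begin{equation}
    \label{telescope}
    \frac{\rho_j-\rho_{j+1}}{N-2}=\frac{\rho_{j+1}}{Nj+1}=\frac{\rho_j}{Nj+N-1}
    \qquad(j\ge0).
  \end{equation}
  For $j\ge2$ it follows that
  \[
    \frac{\rho_j^2}{Nj-1}+\frac{\rho_j^2}{Nj+1}
    \le\frac{\rho_j^2}{Nj-N+1}+\frac{\rho_j^2}{Nj+N-1}
    =\frac{\rho_{j-1}\rho_j-\rho_j\rho_{j+1}}{N-2}.
  \]
  Summing and adding the terms $j=\pm1$, we get
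  \begin{equation}
    \label{column}
    \sum_{j\ne0}\frac{\rho_j^2}{|1+Nj|}
    \le\frac{2N\rho_1^2}{N^2-1}+\frac{\rho_1\rho_2}{N-2}=\beta .
  \end{equation}

  Next we show that $\kappa_l:=\sum_{j\ne0}\rho_{l-j}/|1+Nj|\le\kappa$ for $l\ne0$.
  On $(0,2\pi)$ the function $e^{i(\pi-\varphi)/N}$ has Fourier coefficients
  $\theta^{-1}\sin\theta/(1+Nj)$.
  Its product with $w\in L^2$ is a multiple of $(1-e^{i\varphi})^{-2/N}$, which has no
  negative frequencies.
  Thus $\sum_{j\in\Z}\rho_{l+j}/(1+Nj)=0$ for $l\ge1$.
  For such $l$, this identity, the monotonicity of $\rho_j$ and \eqref{telescope} give
  \begin{gather*}
    \kappa_{-l}=\rho_l+2\sum_{j\ge1}\frac{\rho_{l+j}}{Nj+1}
      \le\rho_1+2\sum_{j\ge1}\frac{\rho_{j+1}}{Nj+1}
      \le\rho_1+\frac{2\rho_1}{N-2}=\kappa,\\
    \kappa_{-l}-\kappa_l=\sum_{j\ge1}(\rho_{l-j}-\rho_{l+j})
      \left(\frac1{Nj-1}-\frac1{Nj+1}\right)\ge0 .
  \end{gather*}

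  By Fej\'er approximation we may assume that $V$ is a trigonometric polynomial.
  The left side of \eqref{weighted} is then $\sum_{l,j}\rho_{l-j}v_l\bar v_j$.
  By \eqref{column} and Cauchy--Schwarz, the terms with $lj=0$ contribute at most
  $|v_0|^2+2|v_0|\sqrt{\beta Y}$.
  The other terms contribute at most
  \[
    \sum_{l,j\ne0}\frac{\rho_{l-j}}2\left(\frac{|1+Nl|}{|1+Nj|}|v_l|^2
      +\frac{|1+Nj|}{|1+Nl|}|v_j|^2\right)
    =\sum_{l\ne0}\kappa_l\,|1+Nl|\,|v_l|^2\le\kappa Y .\qedhere
  \]
\end{proof}

Both constants in \eqref{constants} decrease with $N$, so $\kappa\le5/12$ and
$\beta\le23/576$.
Numerical Lemma~\ref{numerical} provides $h>0$ with
\begin{equation}
  \label{h}
  \frac t\theta<1+\frac p3,\qquad h(1+h-\kappa)\ge\beta,\qquad
  (1+h)\frac t\theta<1+\frac p3+d_N .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{corrector}]
  The classes $H_q=\{u\in H^1(R):u(\omega z)=\omega^qu(z)\}$, $q\in\Z/N\Z$, span
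  $H^1(R)$ and are orthogonal for $E$ and $M$.
  Conjugation exchanges $H_q$ and $H_{-q}$.
  So $\sigma$ has an eigenfunction $U\in H_q$ for some $0\le q\le N/2$.
  Smooth functions on $\overline R$ are dense in each class, and therefore suffice in
  the min--max principle.

  The Schwarz--Christoffel map $\Phi$ from the unit disk onto $R$ has $\Phi(0)=0$ and
  $\Phi'(z)=C(1-z^N)^{-2/N}$ for a constant $C$ \cite{DrTr}.
  It commutes with multiplication by $\omega$, and on the boundary
  $ds=(t/\theta)w(N\varphi)\,d\varphi$.
  For smooth $u\in H_q$ write $u(\Phi(e^{i\varphi}))=e^{iq\varphi}V(N\varphi)$.
  Conformal invariance of the energy and Dirichlet's principle give
  \begin{equation}
    \label{pullback}
    M(u)=\frac1{2\pi}\int_0^{2\pi}|V|^2w\,d\varphi,\qquad
    \frac t\theta E(u)\ge\sum_{j\in\Z}|q+Nj|\,|v_j|^2 .
  \end{equation}

  For $0\le q\le N/2$ the last sum is at least $q|v_0|^2+Y/2$, while \eqref{weighted}
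  gives
  \[
    M(u)\le2|v_0|^2+(\beta+\kappa)Y\le2|v_0|^2+Y/2 .
  \]
  Thus $M(u)\le(t/\theta)E(u)$ if $q\ge2$, and $M(u-v_0)\le(t/\theta)E(u)$ if $q=0$.
  Since $\sigma^{-1}>t/\theta$ by \eqref{delta} and \eqref{h}, we conclude that
  $U\in H_1$.

  For $q=1$ the sum in \eqref{pullback} equals $|v_0|^2+Y$.
  By \eqref{h}, $2|v_0|\sqrt{\beta Y}\le h|v_0|^2+(1+h-\kappa)Y$.
  Hence $M(u)\le(1+h)(t/\theta)E(u)$, and
  \[
    \sigma^{-1}\le(1+h)\,t/\theta<1+p/3+d_N .
  \]
  This says that $\delta<d_N$.
  Moreover $M(u)\le\kappa(t/\theta)E(u)$ under the single linear condition $v_0=0$.
  By min--max, $\sigma$ is a simple eigenvalue in $H_1$, and
  \begin{equation}
    \label{gap}
    M(u)\le\kappa\,\frac t\theta\,E(u)\le\frac\kappa\sigma\,E(u)
    \qquad\hbox{for $u\in H_1$ with $E(u,U)=0$.}
  \end{equation}

  As $M(z)>(t/\theta)E(z)$, we have $E(U,z)\ne0$.
  Normalize $E(U,z)=1$.
  Simplicity then gives $U(\bar z)=\overline{U(z)}$.
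  Put $\psi=U-z$.
  Since $Q(U,\cdot)=0$,
  \[
    E(\psi,z)=0,\qquad Q(\psi)=Q(z)=\delta,\qquad M(\psi,z)=-Q(\psi,z)=\delta .
  \]
  The first two identities in \eqref{psi} follow, because Green's formula and rotation
  give
  \[
    E(\psi,z)=\frac1{2t}\int_{-t}^t\psi(1+is)\,ds,\qquad
    M(\psi,z)=\frac1{2t}\int_{-t}^t(1-is)\,\psi(1+is)\,ds .
  \]
  Finally let $\eta=E(\psi)$ and $u=\psi-\eta z=U-(1+\eta)z$.
  Then $E(u,U)=0$, $E(u)=\eta(1+\eta)$ and $Q(u)=(1+\eta)^2\delta$.
  So \eqref{gap} yields $(1+\eta)\delta\ge(1-\kappa)\eta/\sigma$.
  Since $\sigma\delta<d_N/(1+p/3)<1/20$,
  \[
    \delta\ge(1-\kappa-\sigma\delta)\frac\eta\sigma
    \ge\left(\frac7{12}-\frac1{20}\right)\frac\eta\sigma
    =\frac8{15}\,\frac\eta\sigma .\qedhere
  \]
\end{proof}

\section{Star-shaped reduction and transplantation}
\label{sec:reduction}

We show that a polygon with $\eps<1$ consists of $N$ triangles around the origin, and
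carry $\psi$ over to them.
For a nondegenerate triangle with counterclockwise vertices $0$, $m-te$, $m+te$, let
$2\vartheta$ be the angle at $0$ and put
\begin{equation}
  \label{parameters}
  a=\Im(\bar me)>0,\qquad \ell=|e|,\qquad x=\frac{|m|^2}a,\qquad y=\frac{\ell^2}a .
\end{equation}
The area is $ta$, the base has length $2t\ell$, and the integral of $|z|^2$ over the
base is $2t\ell(|m|^2+p\ell^2/3)$.
Also $xy\ge1$ and
\begin{equation}
  \label{distortion}
  x+y-2=|e-im|^2/a\ge0 .
\end{equation}
Brackets $\av{\,\cdot\,}$ denote the average over $0\le j<N$.

\begin{lemma}[Star-shaped reduction]
  \label{star}
  Let $P$ be a simple polygon with at most $N$ sides, $|P|=|R|$ and $\eps<1$.
  Then $P$ has $N$ vertices $z_0,\dots,z_{N-1}$, $z_N=z_0$, such that the triangles
  $(0,z_j,z_{j+1})$ are nondegenerate, counterclockwise, and tile $P$.
  Their parameters \eqref{parameters} satisfy
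  \begin{equation}
    \label{budget}
    0\le\sum_{j=0}^{N-1}\left(1-\frac2{x_j+y_j}\right)\le\eps,\qquad
    \sum_{j=0}^{N-1}(\ell_j^3-1)\le(2+p)\,\eps .
  \end{equation}
\end{lemma}

\begin{lemma}[Transplantation]
  \label{transplant}
  For $P$ as in Lemma~\ref{star}, put $f_j=e_j/(i\omega^j)$, $X=\av{\ell_j\Re f_j}$
  and
  \[
    \Psi(rm_j+se_j)=\omega^j\psi(r+is)\qquad(0\le r\le1,\ |s|\le tr).
  \]
  Then $\Psi\in H^1(P)$, $\int_{\partial P}\Psi\,ds=0$, and
  \[
    \Re Q_P(\Psi,z)=-\delta X,\qquad
    (1-\eps)\,Q_P(\Psi)\le\delta\left(1-\eps+\frac{15\,\eps}{4N}\right).
  \]
\end{lemma}

\begin{lemma}
  \label{onetriangle}
  Let $p/(6+3p)\le c\le p/3$ and
  $\lambda=\dfrac{\theta(1+p)}{t}\cdot\dfrac{1-3c}{1+c}$.
  Then $\lambda>0$ and
  \begin{equation}
    \label{lambda}
    \tfrac12(1+c)(1-\lambda)\ge(2+p)c-p/3\ge0 .
  \end{equation}
  Every triangle as in \eqref{parameters} satisfies $t/x\le\tan\vartheta\le ty$ and
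  \begin{equation}
    \label{triangle}
    \frac{2\ell(|m|^2+c\ell^2)}{1+c}
    \ge3a-\lambda\,\frac\vartheta\theta-(1-\lambda)\,\frac2{x+y}.
  \end{equation}
\end{lemma}

\begin{proof}
  We have $3c\le p<1$, and \eqref{lambda} follows from
  \[
    \frac{\theta(1+p)}t=1+\int_0^1\frac{p(1-s^2)}{1+ps^2}\,ds\le1+\frac{2p}3 .
  \]
  The argument of $\overline{(m-te)}(m+te)=|m|^2-p\ell^2+2ita$ is $2\vartheta$, so
  \[
    \cot\vartheta-\tan\vartheta=2\cot2\vartheta=x/t-ty .
  \]
  As $xy\ge1$, the right side lies between $1/(ty)-ty$ and $x/t-t/x$.
  The function $s\mapsto1/s-s$ decreases, hence $t/x\le\tan\vartheta\le ty$.

  Put $G=(1+c)^2/(y(x+cy)^2)$.
  The left side of \eqref{triangle} is $2a^{3/2}G^{-1/2}$, which is at least $3a-G$ by
  the arithmetic--geometric mean inequality.
  It remains to prove that
  \[
    G\le\frac\lambda\theta\arctan\frac tx+(1-\lambda)\frac2{x+y}\qquad(y\ge1/x).
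  \]
  After multiplication by $y$ the left side decreases in $y$ and the right side
  increases.
  So we may assume $xy=1$, and the claim becomes
  \begin{equation}
    \label{onevariable}
    \frac{(1+c)^2\,y}{(1+cy^2)^2}
    \le\frac\lambda\theta\arctan(ty)+(1-\lambda)\frac{2y}{1+y^2}.
  \end{equation}
  With $v=y^2$ this reads
  \[
    (1+c)^2\le F(v):=\frac{\lambda t}\theta\int_0^1\frac{(1+cv)^2}{1+ps^2v}\,ds
      +2(1-\lambda)\frac{(1+cv)^2}{1+v}.
  \]
  At $y=1$ both sides of \eqref{onevariable} have value $1$ and derivative
  $(1-3c)/(1+c)$.
  Hence $F(1)=(1+c)^2$ and $F'(1)=0$.
  The square of an affine function divided by a positive affine function is convex.
  Therefore $F$ is convex on $(0,\infty)$, and $F\ge F(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{star}]
  Let $\Gamma$ be an open side of $P$ whose line avoids $0$.
  Call $A\in\Gamma$ \emph{outermost} if $rA\notin P$ for all $r>1$.
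  The outermost points of $\Gamma$ form an interval.
  Indeed, let $A\ne B$ be two of them.
  The boundary of the open set $\Omega=\{rZ:r>1,\ Z\in(A,B)\}$ misses the connected set
  $P$.
  Also $P\not\subset\Omega$, because $\Gamma\not\subset\overline\Omega$.
  Hence $P\cap\Omega=\emptyset$.

  Join each of these intervals of positive length to $0$.
  This gives $n\le N$ triangles.
  A ray from $0$ contains at most one outermost point, and with finitely many
  exceptions a ray that meets $P$ leaves it for the last time through one of the $n$
  bases.
  So the triangles do not overlap, and they cover $P$ up to a null set.
  Thus $\sum\vartheta_j\le\pi$ and $\sum a_j\ge N$.
  By \eqref{distortion},
  \[
    D:=N-\sum_j\frac2{x_j+y_j}\ge N-n\ge0 .
  \]
  Summing \eqref{triangle} and using \eqref{lambda}, we obtain
  \begin{equation}
    \label{summed}
    \sum_j\ell_j(|m_j|^2+c\ell_j^2)\ge N(1+c)+\big((2+p)c-p/3\big)D .
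  \end{equation}

  Take $c=p/3$.
  The left side of \eqref{summed} is then at most $NM_P(z)$, and the coefficient of $D$
  is $Nd_N$.
  By \eqref{eps}, $D\le\eps<1$, and so $n=N$.
  Thus $P$ has $N$ sides and each has an outermost point.
  Near such a point $P$ lies on the same side of $\partial P$ as the origin.
  Consequently $\arg z$ increases strictly along every side of the positively oriented
  boundary.
  A Jordan curve winds at most once around $0$, so every ray from $0$ meets
  $\partial P$ exactly once.
  The bases are therefore the full sides, and the triangles tile $P$.
  The first part of \eqref{budget} is $0\le D\le\eps$.

  We now have $\sum\ell_j(|m_j|^2+p\ell_j^2/3)=N(1+p/3+\eps d_N)$.
  Subtract \eqref{summed} with $c=p/(6+3p)$.
  Since $p/3-c=Nd_N/(2+p)$, this gives the second part of \eqref{budget}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{transplant}]
  The formula $T(\omega^j(r+is))=rm_j+se_j$ defines a piecewise linear homeomorphism
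  $T:\overline R\to\overline P$, and $\Psi=\psi\circ T^{-1}$.
  Hence $\Psi\in H^1(P)$.
  By \eqref{psi}, $\Psi$ has mean zero on each side.
  Since $\partial_\nu z$ is constant on each side, Green's formula gives
  $E_P(\Psi,z)=0$.
  By \eqref{iso}, $\av{\ell_j}\ge1$.
  Therefore \eqref{psi} gives
  \[
    \Re M_P(\Psi,z)=\delta\Re\av{\ell_j\,i\omega^j\bar e_j}=\delta X,\qquad
    M_P(\Psi)=\av{\ell_j}M(\psi)\ge M(\psi).
  \]

  The Dirichlet integral of $\Psi$ over the $j$th triangle is
  \[
    \int_0^1\!\int_{-tr}^{tr}\left(y_j|\partial_r\psi|^2+x_j|\partial_s\psi|^2
      -\frac{2\Re(\bar m_je_j)}{a_j}
      \Re\big(\partial_r\psi\,\overline{\partial_s\psi}\big)\right)ds\,dr .
  \]
  The last term is odd in $s$, because $\psi(\bar z)=\overline{\psi(z)}$.
  So $E_P(\Psi)\le\max\{\av{x_j},\av{y_j}\}E(\psi)$.
  Since $\av{\vartheta_j}=\theta$, Lemma~\ref{onetriangle} and Jensen's inequality give
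  $\av{x_j}\ge t\av{\cot\vartheta_j}\ge1$ and
  $\av{y_j}\ge t^{-1}\av{\tan\vartheta_j}\ge1$.
  The maximum is thus at most $1+\av{x_j+y_j-2}$, and by \eqref{psi},
  \[
    Q_P(\Psi)\le\delta+\tfrac{15}8\,\delta\,\av{x_j+y_j-2}.
  \]
  The first sum in \eqref{budget} has nonnegative terms, so $1-\eps\le2/(x_j+y_j)$ for
  every $j$.
  Hence
  \[
    (1-\eps)\av{x_j+y_j-2}\le2\left\langle1-\frac2{x_j+y_j}\right\rangle
    \le\frac{2\eps}N .\qedhere
  \]
\end{proof}

\section{The mixed term and the main theorem}
\label{sec:main}

Only $X$ remains to be estimated.
We use the finite Fourier form of Hurwitz's isoperimetric argument, as in
\cite{Schoenberg}.

\begin{lemma}
  \label{mixed}
  Let $P$ be as in Lemma~\ref{star}, rotated about $0$ so that
  $\gamma:=\av{f_j}\ge0$.
  Then
  \[
    2(1-X)\le\left(1-\frac{15}{4N}\right)\eps .
  \]
\end{lemma}

\begin{proof}
  By $\av{\ell_j}\ge1$ and \eqref{budget},
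  \[
    \sum_j(\ell_j-1)^2(\ell_j+2)=\sum_j(\ell_j^3-1)-3\sum_j(\ell_j-1)<4 .
  \]
  Thus $|f_j|=\ell_j<2$, and $(2-\ell_j)\Re f_j\le(2-\ell_j)\ell_j\le1$.
  Averaging gives $1-X\le2(1-\gamma)$.

  Write $z_j=\sum_{k=0}^{N-1}b_k\omega^{jk}$.
  Then $e_j=(z_{j+1}-z_j)/(2t)=\sum_{k=1}^{N-1}g_k\omega^{jk}$, where
  $|g_k|=|b_k|\sin(k\theta)/t$, $|g_1|=\gamma$ and $\sum_k|g_k|^2=\av{\ell_j^2}$.
  The area of $P$ is
  \[
    Nt=\frac12\sum_j\Im(\bar z_jz_{j+1})=\frac N2\sum_k|b_k|^2\sin2k\theta
    =Nt^2\sum_{k=1}^{N-1}|g_k|^2\cot k\theta .
  \]
  Since $t\cot k\theta\le t\cot2\theta=(1-p)/2$ for $k\ge2$, we get
  $1\le\gamma^2+\frac12(1-p)(\av{\ell_j^2}-\gamma^2)$.
  Together with $3(\ell^2-1)\le2(\ell^3-1)$ and \eqref{budget}, this gives
  \[
    1-\gamma^2\le\frac{1-p}{1+p}\av{\ell_j^2-1}\le\frac{2K\eps}{3N},\qquad
    K:=\frac{(1-p)(2+p)}{1+p}=\frac2{1+p}-p<2 .
  \]
  In particular $\gamma^2\ge11/15$, so $1+\gamma\ge16/9$ and
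  \[
    2(1-X)\le4(1-\gamma)\le\frac{6K\eps}{4N}.
  \]
  Finally $6K\le4N-15$.
  This is clear for $N\ge7$.
  For $N=6$ we have $p=1/3$ and $6K=7$, and for $N=5$ we have $p>1/2$ and $6K<5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Regular $N$-gons give equality by similarity invariance.
  Let $P$ satisfy $\sqrt{|P|}\,\sigma_1(P)\ge\sqrt{|R|}\,\sigma$.
  We must show that $P$ is a regular $N$-gon.
  After a similarity, $|P|=|R|$, $\int_{\partial P}z\,ds=0$ and
  $\sigma_1(P)\ge\sigma$.
  By \eqref{ray}, $Q_P(u)\ge0$ whenever $\int_{\partial P}u\,ds=0$.
  The choice $u=z$ gives $\eps d_N\le\delta$, so $\eps<1$ by Lemma~\ref{corrector}.
  Thus Lemma~\ref{star} applies, and $\eps\ge0$.

  Rotate $P$ as in Lemma~\ref{mixed} and take $W=z+(1-\eps)\Psi$.
  By \eqref{eps} and Lemmas~\ref{transplant} and~\ref{mixed},
  \[
    \begin{aligned}
      0\le Q_P(W)
      &\le\delta-\eps d_N-2(1-\eps)\delta X
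        +(1-\eps)\delta\left(1-\eps+\frac{15\,\eps}{4N}\right)\\
      &=-\eps(d_N-\delta)
        +(1-\eps)\delta\left(2(1-X)-\eps+\frac{15\,\eps}{4N}\right)
      \le-\eps(d_N-\delta).
    \end{aligned}
  \]
  Since $\delta<d_N$, this forces $\eps=0$.
  By \eqref{budget} and \eqref{distortion}, $e_j=im_j$ for every $j$.
  Therefore
  \[
    \frac{z_{j+1}}{z_j}=\frac{m_j+te_j}{m_j-te_j}=\frac{1+it}{1-it}=\omega
    \qquad(0\le j<N),
  \]
  and $P$ is a regular $N$-gon.
\end{proof}

\appendix

\section{An elementary numerical estimate}
\label{app:numerical}

We verify the inequalities between explicit functions of $N$ that were used in
Section~\ref{sec:regular}.

\begin{numericallemma}
  \label{numerical}
  For every $N\ge5$ there is $h>0$ satisfying \eqref{h}.
\end{numericallemma}

\begin{proof}
  Euler's series $\theta\cot\theta=1-2\sum_{j\ge1}\zeta(2j)(\theta/\pi)^{2j}$ and the
  identity $\tan\theta=\cot\theta-2\cot2\theta$ give
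  \begin{equation}
    \label{euler}
    \frac\theta t\left(1+\frac p3\right)
    =1+\frac23\sum_{j\ge2}\frac{(4^j-4)\zeta(2j)}{N^{2j}}>1+\frac8{N^4}.
  \end{equation}
  This proves the first inequality in \eqref{h}.

  For $N=5$ take $h=1/16$.
  Then $h(1+h-\kappa)=31/768>23/576=\beta$.
  Here $p=5-2\sqrt5>0.527$ and $t/\theta<1.1564$, so
  \[
    (1+h)\,t/\theta<1.229<1+p/3+d_5 .
  \]
  For $N=6$ take $h=1/35$.
  Then $h(1+h-\kappa)=51/2450>773/38500=\beta$.
  Here $p=1/3$ and $t/\theta=2\sqrt3/\pi<1.103$, so
  \[
    (1+h)\,t/\theta<1.135<92/81=1+p/3+d_6 .
  \]

  For $N\ge7$ take $h=\beta/(1-\kappa)$, which satisfies the second inequality in
  \eqref{h}.
  In terms of $\alpha=1/N$,
  \[
    N^3\beta=\frac1{(1-\alpha)^2}\left(\frac2{1-\alpha^2}
      +\frac{1+\alpha}{(2-\alpha)(1-2\alpha)}\right),\qquad
    \kappa=\frac{\alpha}{(1-\alpha)(1-2\alpha)} .
  \]
  Hence $N^3h$ is a power series in $\alpha$ with nonnegative coefficients, and is
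  convex on $[0,1/7]$.
  Its values at the endpoints are $5/2$ and
  $343\cdot\frac{647}{56160}\cdot\frac{30}{23}<5.2$.
  Therefore $N^3h\le5/2+19/N$.
  On the other hand, \eqref{euler} and $t+t^3\ge\theta+4\theta^3/3$ give
  \[
    N^3\left(\frac\theta t\left(1+\frac p3+d_N\right)-1\right)
    >\frac{\pi^2}3+\frac8N+\frac{4\pi^4}{9N^2}
    >\frac{13}4+\frac8N+\frac{43}{N^2}>\frac52+\frac{19}N .
  \]
  The last step holds because $\frac34-11\alpha+43\alpha^2$ has discriminant $-8$.
\end{proof}

\end{document}
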